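# A one-identity proof of Lehner's lamplighter decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehner showed that the switch–walk–switch lamplighter operator on a graph splits into finite matrices, indexed by the finite connected vertex sets, whenever the associated site percolation is subcritical. We give a simpler proof. Every matrix entry of Lehner's projections is the expectation of an explicit signed weight over a percolation event. Completeness, orthogonality and the reduction formula then all follow from one fact: two equal or adjacent vertices are both open exactly when they lie in a common cluster.

## 1. The theorem

Let $G=(V,E)$ be a locally finite graph. Let $T=(t(x,y))$ be a bounded self-adjoint operator on $\ell^2(V)$ with $t(x,y)=0$ unless $x\sim y$. The transition operator of any symmetric nearest-neighbour walk is of this form. For $A\subseteq V$, let $P_A$ be the projection onto $\ell^2(A)$, let $T_A=P_ATP_A$, and let $dA$ be the set of vertices outside $A$ with a neighbour in $A$. An *animal* is a finite nonempty connected set of vertices.

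**Lamps.** Fix $m\ge2$, and put $H=\{0,\dots,m-1\}$ and $p=1/m$. Let $\mathfrak C$ be the set of finitely supported configurations $V\to H$. The operator $\Theta_v$ on $\ell^2(\mathfrak C)$ averages over the lamp at $v$. That is, it acts on coordinate $v$ by the $m\times m$ matrix whose entries all equal $p$. The $\Theta_v$ are commuting orthogonal projections, so
$$
\Theta_{A,B}=\prod_{v\in A}\Theta_v\prod_{v\in B}(I-\Theta_v)
$$
is an orthogonal projection for any disjoint finite sets $A,B\subseteq V$. It changes only the lamps in $A\cup B$, so its columns are finitely supported.

On $\mathcal H=\ell^2(\mathfrak C)\otimes\ell^2(V)$, the switch projection and the switch–walk–switch operator are
$$
S=\sum_{x\in V}\Theta_x\otimes P_{\{x\}},\qquad \widetilde T=S\,(I\otimes T)\,S .
$$
As block matrices indexed by $V$, they have $(x,y)$ blocks $\delta_{xy}\Theta_x$ and $t(x,y)\Theta_x\Theta_y$. Define the projections
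$$
Q_A=\Theta_{A,dA}\otimes P_A\quad(A\text{ an animal}),\qquad Q_\emptyset=I-S .
$$

**Percolation.** Declare each vertex open with probability $p$, independently, and closed otherwise. A *cluster* is a connected component of the set of open vertices. Thus an animal $A$ is a cluster exactly when $A$ is open and $dA$ is closed. Our hypothesis is:

> **(F)** Each vertex lies in an infinite cluster with probability zero.

This holds throughout the subcritical regime $p<p_c$. It also forces all degrees to be finite, so assuming local finiteness loses nothing.

**Theorem** (Lehner [8, Theorem 5.3]). *Assume (F). The projections $Q_A$, together with $Q_\emptyset$, are mutually orthogonal and have strong sum $I$. They commute with $\widetilde T$, and*
$$
\widetilde T\,Q_A=\Theta_{A,dA}\otimes T_A\quad(A\text{ an animal}),\qquad \widetilde T\,Q_\emptyset=0 .
$$

**A correction to the statement.** The arXiv version of [8], whose numbering we follow, omits $Q_\emptyset$. This term is necessary. If $\xi$ and $\eta$ differ exactly at $x$, then every $\Theta_{A,dA}\otimes P_A$ annihilates the nonzero vector $(e_\xi-e_\eta)\otimes e_x$. Correspondingly, the sum in [8, (4.1)] equals $p$ rather than $1$, because $x$ may be closed. The missing term is the "empty animal" that is included in [9] and [10].

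## 2. Previous proofs and what is new

For $G=\mathbb Z$, pure point spectrum is due to Grigorchuk and Żuk [7] and to Dicks and Schick [4]. Bartholdi and Woess [2] computed an explicit eigenbasis. Lehner, Neuhauser and Woess [9] found the connection with percolation on Cayley graphs, and Lehner [8] treated arbitrary graphs. I know of two routes to the general theorem.

1. **Projections** [8], following [4, 9]. This route uses three separate arguments. Orthogonality comes from showing that, of two distinct overlapping animals, one meets the boundary of the other. Completeness combines this orthogonality with a norm computation. The reduction formula comes from commutation relations and a computation of $\widetilde T$ on basis vectors.

2. **Fourier transform.** One makes $H$ an abelian group, maps $\mathcal H$ unitarily onto a vector-valued $L^2$ space over the dual of $\mathfrak C$, and identifies $\widetilde T$ with a direct integral of percolation operators. Each fibre is then split into clusters. Versions of this method appear in Scarabotti and Tolli [11] for finite graphs, and in Grabowski [5, 6] and Arras [1] for groups. It adapts to the present setting.

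The new contribution is the proof in Section 3. It replaces the three arguments of the first route by the single identity (2) below. Completeness and reduction are two readings of that identity, and orthogonality becomes a consequence instead of a prerequisite. We never compare two animals or compute how $\widetilde T$ acts at the boundary of one.

Unlike the second route, the proof needs no group structure, Plancherel theorem, second Hilbert space or direct integral. It uses independence, countable additivity and elementary properties of orthogonal projections. No result from the cited papers is used.

## 3. The proof

Fix $\xi,\eta\in\mathfrak C$. Put $z_v=-p/(1-p)$ if $v$ is closed and $\xi_v\ne\eta_v$, and put $z_v=1$ otherwise. Let
$$
Z=Z_{\xi,\eta}=\prod_{v\in V}z_v .
$$
Since $\xi$ and $\eta$ differ at only finitely many vertices, this is a finite product and $Z$ is bounded. We write $\mathbf E[Z;\,D]$ for $\mathbf E[Z\,\mathbf 1_D]$.

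**Lemma.** *For disjoint finite sets $A,B\subseteq V$, the $(\xi,\eta)$ entry of $\Theta_{A,B}$ is*
$$
\Theta_{A,B}(\xi,\eta)=\mathbf E\,[\,Z;\ A\text{ open},\ B\text{ closed}\,]. \tag{1}
$$

*Proof.* Both sides are products over the vertices: the left side because $\Theta_{A,B}$ acts coordinate by coordinate, and the right side by independence. The factors at $v\in A$, at $v\in B$ and at all other $v$ agree, because
$$
\mathbf E[z_v;\,v\text{ open}]=p,\qquad
\mathbf E[z_v;\,v\text{ closed}]=\delta_{\xi_v\eta_v}-p,\qquad
\mathbf E[z_v]=\delta_{\xi_v\eta_v}. \qquad\square
$$

*Proof of the Theorem.* Let $x=y$ or $x\sim y$. By (F), the event "$x$ and $y$ are open" is, up to a null set, the disjoint union of the events "$A$ is a cluster" over the countably many animals $A\ni x,y$. Integrating $Z$ over this union and applying (1) gives, entry by entry,
$$
\Theta_x\Theta_y=\sum_{A\ni x,y}\Theta_{A,dA}. \tag{2}
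$$
Multiplying (2) by $\delta_{xy}$ and by $t(x,y)$ gives the $(x,y)$ blocks of the two entrywise identities
$$
S=\sum_{A\text{ animal}}Q_A,\qquad
\widetilde T=\sum_{A\text{ animal}}\Theta_{A,dA}\otimes T_A . \tag{3}
$$

Fix an animal $A'$ and let $f$ be a column of $Q_{A'}$. Then $f$ is finitely supported and $Q_{A'}f=f$, so the first identity gives
$$
\|f\|^2\ \ge\ \langle Sf,f\rangle\ =\ \|f\|^2+\sum_{A\ne A'}\|Q_Af\|^2 .
$$
Hence $Q_AQ_{A'}=0$ for $A\ne A'$. A sum of mutually orthogonal projections converges strongly, and by (3) this one has limit $S$. Adding $Q_\emptyset=I-S$ gives the partition of unity.

Multiply the second identity on the right by $Q_{A'}$. This can be done term by term, since the columns of $Q_{A'}$ are finitely supported. As $\Theta_{A,dA}\otimes T_A=(I\otimes T_A)Q_A$, only the term $A=A'$ survives, so $\widetilde TQ_{A'}=\Theta_{A',dA'}\otimes T_{A'}$. Also $\widetilde TQ_\emptyset=0$, because $S(I-S)=0$. These products are self-adjoint, so the projections commute with $\widetilde T$. $\square$

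## 4. Consequences

The proof of the main theorem is complete. We now recover the other two results of [8] and show that (F) is sharp.

### An explicit eigenbasis

In [8, Corollary 5.4], a finitely supported eigenbasis is obtained by an infinite Gram–Schmidt process for each animal. It can instead be written down directly.

Choose an orthonormal basis $u_0,\dots,u_{m-1}$ of $\mathbb C^H$ with $u_0$ constant. For a finite set $W\subseteq V$ and $\sigma\in\mathfrak C$, put
$$
\varphi_{W,\sigma}(\xi)=\prod_{v\in W}u_{\sigma_v}(\xi_v)\prod_{v\notin W}\delta_{\sigma_v\xi_v}.
$$
This function is supported on at most $m^{|W|}$ configurations. For each animal $A$, choose an orthonormal basis $(f_{A,j})_{1\le j\le|A|}$ of $\ell^2(A)$ with $T_Af_{A,j}=\lambda_{A,j}f_{A,j}$.

**Corollary 1.** *Under (F), the following finitely supported eigenfunctions of $\widetilde T$ form an orthonormal basis of $\mathcal H$:*

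- *$\varphi_{A\cup dA,\sigma}\otimes f_{A,j}$, with eigenvalue $\lambda_{A,j}$, where $A$ is an animal, $1\le j\le|A|$, and $\sigma\in\mathfrak C$ is zero on $A$ and nowhere zero on $dA$;*
- *$\varphi_{\{x\},\sigma}\otimes e_x$, with eigenvalue $0$, where $x\in V$ and $\sigma\in\mathfrak C$ has $\sigma_x\neq0$.*

*Proof.* For fixed $W$, the $\varphi_{W,\sigma}$ form an orthonormal basis of $\ell^2(\mathfrak C)$, since we have only changed basis in finitely many tensor factors. For $v\in W$, the projection $\Theta_v$ fixes $\varphi_{W,\sigma}$ if $\sigma_v=0$ and annihilates it otherwise. The listed vectors are therefore orthonormal bases of the ranges of the $Q_A$ and of $Q_\emptyset=\sum_x(I-\Theta_x)\otimes P_{\{x\}}$. Now apply the Theorem. $\square$

### Transition probabilities

Let $O$ be the random set of open vertices. Let $C_x$ be the cluster of $x$, taken to be empty if $x$ is closed. The next statement contains [8, Theorem 4.2] and does not require (F).

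**Corollary 2.** *For all $n\ge0$, $\xi,\eta\in\mathfrak C$ and $x,y\in V$,*
$$
\widetilde T^{\,n}(\xi,x;\eta,y)=\mathbf E\bigl[Z_{\xi,\eta}\,(T_O)^n(x,y)\bigr].
$$
*In particular, the spectral measure of $\widetilde T$ at $e_\eta\otimes e_x$ is the expected spectral measure of $T_{C_x}$ at $e_x$.*

*Proof.* The case $n=0$ is (1) with $A=B=\emptyset$. For $n\ge1$, the $(x,y)$ block of $\widetilde T^{\,n}$ is the finite sum
$$
\sum_{x=x_0\sim\dots\sim x_n=y}t(x_0,x_1)\cdots t(x_{n-1},x_n)\,\Theta_{\{x_0,\dots,x_n\},\emptyset}.
$$
Applying (1) to each term gives the formula. If $\xi=\eta$, then $Z=1$. An open path starting at $x$ stays in $C_x$, so the two measures have the same moments. Both are compactly supported, so they are equal. $\square$

### Remarks

1. **Sharpness.** By (1), the diagonal entry of $S-\sum_{A\text{ animal}}Q_A$ at $(\eta,x)$ is the probability that $x$ lies in an infinite cluster. So the partition of unity holds if and only if (F) holds.

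2. **Unequal lamps.** Section 3 is unchanged if the lamp at $v$ has $m_v\ge2$ states and $p$ is replaced at $v$ by $1/m_v$. This covers the variant mentioned in [8, Section 6].

3. **Origin of the weight.** Identify $H$ with $\mathbb Z/m$, take $\omega$ uniform in $H^V$, and call $v$ open when $\omega_v=0$. Then $Z$ is the conditional expectation of the character $\exp\bigl(2\pi i\sum_v(\xi_v-\eta_v)\omega_v/m\bigr)$ given the open set. So (1) is the one scalar consequence of the Fourier picture that the theorem needs, and it can be checked without constructing that picture. For finite $V$, the same product formula underlies the Krawtchouk description of the idempotents of the Hamming scheme [3]. A Fourier-coefficient analogue of Corollary 2 for switch-or-walk operators appears in [1]. The projections $\Theta_{A,dA}$ and the diagonal case $\xi=\eta$ of (1) are from [8, 9].
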